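\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tX}{\tilde X}
\newcommand{\Xun}{\mathcal{X}_{1,1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{\textbf{The hydrodynamical limit of min-driven coalescence: admissible kernels, exact rates and uniformity in time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic coalescence process in which every merger involves a particle of minimal size. A condition on the kernel is given which is necessary and sufficient for the hydrodynamical limit to hold for all initial data of finite mass. For the kernels for which the limit was known, with an error $N^{-1/4}$, the exact order of the error is found for every initial datum; it is $N^{-1/2}$ for light tails. On the whole time axis no general rate exists, but for the kernel $(i\wedge j)^\gamma$ the error is of exact order $N^{-1/2}$ if $\gamma\le1$ and $N^{-1/(2\gamma)}$ if $\gamma>1$, through and beyond the blow-up of the minimal size.
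\end{abstract}

\noindent{\small\textbf{A.M.S. Classification.} 60K35, 82C22, 60F17, 34A34.}

\section{Introduction}

In a min-driven coagulation model, particles merge in pairs and one member of each pair has the smallest size present in the population. When the other member is chosen uniformly, this is the paste-all model of Derrida, Godr\`eche and Yekutieli \cite{DGY}. Its mean-field equation belongs to a family which was linearised by Gallay and Mielke \cite{GM} and studied for measure-valued data by Menon, Niethammer and Pego \cite{MNP}.

Basdevant, Lauren\c cot, Norris and Rau \cite{BLNR} let the partner be chosen according to a kernel $K$. They proved that the associated system of differential equations is well posed when
\begin{equation}\label{old1}
K(i,j)\le\kappa\,ij\qquad\text{and}\qquad \inf_{j\ge i}K(i,j)>0\quad\text{for each } i,
\end{equation}
and that the minimal size may blow up at a finite time $t_\infty$. Under the further assumption
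\begin{equation}\label{old2}
K(i,j)\le\kappa\,(i\wedge j),
\end{equation}
they obtained a hydrodynamical limit as the total mass $N$ diverges. For each $t<t_\infty$, the $\ell^1$-distance between the renormalised process and the solution is $O(N^{-1/4})$ on $[0,t]$, outside an event of probability $O(N^{-1/4})$, provided this is so initially. We know of no later improvement. Rates in weighted $\ell^1$ norms for population processes with countably many types are given in \cite{BL}, but that framework does not allow a drift which switches with the minimal size. Concentration estimates for a related thinning process are proved in \cite{KM}.

This paper determines for which kernels the limit holds (Theorem~\ref{th1}), what the size of the error is (Theorem~\ref{th2}), and to what extent the estimates are uniform in time (Theorem~\ref{th3}).

\subsection{The process and the equation}

Throughout, $K$ is a positive symmetric function on $\{1,2,\dots\}^2$. For a sequence $y=(y_j)_{j\ge1}$ put $m_p(y):=\sum_j j^p|y_j|$, $\|y\|_1:=m_0(y)$ and $\|y\|_{1,1}:=m_1(y)$. Let $\Xun$ be the Banach space of sequences with $\|y\|_{1,1}<\infty$, let $(\ee_j)$ be its canonical basis, and let $\cP$ be the set of nonnegative sequences with $\|y\|_{1,1}=1$. The minimal size of a nonnegative sequence is the index of its first nonzero term.

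The process $X^N$ starts from a nonnegative integer-valued sequence $X_0^N$ with $\|X_0^N\|_{1,1}=N$. From a state $X$ of minimal size $i$, it jumps to
\[
X+\ee_{i+j}-\ee_i-\ee_j\qquad\text{at rate}\quad K(i,j)\,(X_j-\mathbf 1_{\{j=i\}}),\qquad j\ge i .
\]
We take $X_0^N$ deterministic; random data are covered by conditioning. Put $\tX^N:=X^N/N\in\cP$. Let $T_0^N:=0$ and let $T_i^N$ be the first time at which the minimal size exceeds $i$; it is finite when $i<N$. We call $[T_{i-1}^N,T_i^N]$ the $i$-th \emph{phase}. During this phase the drift of $\tX^N$ is $b^{(i)}(\tX^N)+K(i,i)(2\ee_i-\ee_{2i})/N$, where
\[
b^{(i)}(y):=\sum_{j\ge i}K(i,j)\,y_j\,(\ee_{i+j}-\ee_i-\ee_j).
\]

A \emph{solution} with initial datum $x_0\in\cP$ consists of times $0=t_0\le t_1\le\cdots$, all smaller than $t_\infty:=\sup_i t_i$, and of a function $x:[0,t_\infty)\to\cP$, continuous in $\Xun$, with $x(0)=x_0$. For each $i$ we require that $x$ has minimal size $i$ on $[t_{i-1},t_i)$, that $x(t_i)$ has minimal size larger than $i$, and that, componentwise,
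\begin{equation}\label{eq}
x(t)=x(t_{i-1})+\int_{t_{i-1}}^t b^{(i)}(x(s))\,ds,\qquad t\in[t_{i-1},t_i].
\end{equation}
This is the notion used in \cite{BLNR}, except that we allow $x_{1,0}=0$ and hence empty phases. We set $x(t):=0$ for $t\ge t_\infty$, and
\[
\cE^N(t):=\sup_{0\le s\le t}\|\tX^N(s)-x(s)\|_1,\qquad \cE^N(\infty):=\sup_{t\geq0}\cE^N(t).
\]
Positive constants $c,C$ may depend on $K$, $x_0$, a finite time horizon and the exponents in the statements. They never depend on $N$ or $X_0^N$.

\subsection{Main results}

Our condition on the kernel says that large particles cannot grow by a large factor in a short time: for each $i\ge1$ there is $\Lambda_i>1$ such that
\begin{equation}\label{H}
\inf_{j>i}\ \sum_{k\ge0,\ j+ki<\Lambda_i j}\ \frac1{K(i,j+ki)}>0 .
\end{equation}
It holds, with $\Lambda_i=2$, if there are arbitrary constants $\kappa_i$ such that
\begin{equation}\label{lin}
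K(i,j)\le\kappa_i\,j,\qquad j\ge i,
\end{equation}
and so it holds under \eqref{old1}. If $K(i,j)$ is non-decreasing in $j\ge i$, then \eqref{H} and \eqref{lin} are equivalent. A threshold at linear growth is familiar from the Becker--D\"oring equations \cite{BCP}.

\begin{thm}\label{th1}
(i) Assume that \eqref{H} holds for every $i$. For each $x_0\in\cP$ there is a unique solution. If $\|\tX_0^N-x_0\|_1\to0$ then, for all $t<t_\infty$ and $i\ge1$, in probability,
\[
\sup_{s\le t}\|\tX^N(s)-x(s)\|_{1,1}\to0,\qquad T_i^N\to t_i,\qquad \cE^N(\infty)\to0 .
\]
(ii) Assume that, for some $i$, \eqref{H} fails for every $\Lambda_i$. There is $x_0\in\cP$ of minimal size $i$ for which no solution exists. Moreover $T_i^N\to0$ in probability whenever the $X_0^N$ have minimal size $i$ and $\|\tX^N_0-x_0\|_1\to0$. In particular $\tX^N$ has no continuous limit starting from $x_0$.
\end{thm}

The size of the error is governed by
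\[
r_N(y):=\sum_{j\ge1}\psi_N(y_j),\qquad \psi_N(u):=\min\big\{u,\sqrt{u/N}\big\}.
\]
The same quantity describes the $\ell^1$ error of an empirical distribution of independent samples \cite{BK}.

\begin{thm}\label{th2}
Let $K$ satisfy \eqref{H} for every $i$, and let $x_0\in\cP$ and $t\in(0,t_\infty)$.

\noindent(i) Assume that $\sup_jK(i,j)<\infty$ for each $i$, and put $\varrho_N:=\|\tX_0^N-x_0\|_1+r_N(x_0)$. Then
\[
\E\,\cE^N(t)\le C\varrho_N\qquad\text{and}\qquad \P\big(\cE^N(t)>C\varrho_N+\lambda\big)\le Ce^{-cN\lambda^2},\quad\lambda>0 .
\]
If also $x_{1,0}>0$ and $\inf_jK(1,j)>0$, then $\E\,\cE^N(t)\ge c\varrho_N$.

\noindent(ii) If \eqref{lin} holds and $m_2(x_0)<\infty$, then
\[
\E\sup_{s\le t}\|\tX^N(s)-x(s)\|_{1,1}\le C\Big(\|\tX_0^N-x_0\|_{1,1}+\frac{m_6(\tX_0^N)}{\sqrt N}\Big).
\]
(iii) If $x_{1,0}>0$, then $\E\,\cE^N(t)\ge c/\sqrt N$.
\end{thm}

Thus $\E\,\cE^N(t)$ is of exact order $\varrho_N$ under the hypotheses of \cite{BLNR}. The Cauchy--Schwarz inequality gives
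\[
\frac{\|x_0\|_1}{\sqrt N}\le r_N(x_0)\le\sqrt{\frac{1+\ln N}{N}}+\frac1N ,
\]
and $\sqrt N\,r_N(x_0)$ increases to $\sum_j\sqrt{x_{j,0}}$. Rounding $Nx_0$ down and putting the remaining mass in one particle makes the initial error at most $r_N(x_0)+1/N$. The rate $N^{-1/2}$ is therefore attainable exactly when $\sum_j\sqrt{x_{j,0}}<\infty$. The power of the logarithm cannot be lowered in general: for $0<\eta<1$ and $x_{j,0}\asymp j^{-2}(\ln (j+1))^{-1-\eta}$, one has $r_N(x_0)\asymp N^{-1/2}(\ln N)^{(1-\eta)/2}$.

One would like the rate $N^{-1/2}$ to hold on the whole time axis. Under \eqref{old1} and \eqref{old2} alone this is false. For the model kernels $\phi(i)\wedge\phi(j)$ of \cite{BLNR} it is true when $\phi(i)/i$ is non-increasing, and fails for superlinear powers.

\begin{thm}\label{th3}
Let $K(i,j)=\phi(i\wedge j)$ with $\phi>0$, and let $x_0\in\cP$ satisfy $x_{1,0}>0$.

\noindent(i) Assume that $\phi$ is non-decreasing and that $\phi(i)/i^\gamma$ is non-increasing for some $\gamma\ge1$. For $p>1$ and $N\ge3$,
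\[
\E\,\cE^N(\infty)\le C\e_N^{1/\gamma},\qquad
\e_N:=\sum_{j}(1+\ln j)\,|\tX^N_{j,0}-x_{j,0}|+\frac{\min\{m_p(\tX_0^N),\sqrt{\ln N}\}}{\sqrt N}.
\]
(ii) If $\phi(i)=i^\gamma$ with $\gamma>1$, then $\E\,\cE^N(\infty)\ge cN^{-1/(2\gamma)}$ for all large $N$.

\noindent(iii) For each positive sequence $\delta_N\to0$ there is $\phi\le1$ such that, for $x_0=\ee_1$ and $X_0^N=N\ee_1$, we have $\limsup_N\E\,\cE^N(\infty)/\delta_N=\infty$.
\end{thm}

For example, take $K(i,j)=(i\wedge j)^\gamma$ with $\gamma\ge0$, and monodisperse data. Theorems~\ref{th2}(iii) and~\ref{th3} give
\[
\E\sup_{t\ge0}\|\tX^N(t)-x(t)\|_1\asymp N^{-1/(2\max\{1,\gamma\})}.
\]
Two questions are left open: the best moment condition in Theorem~\ref{th2}(ii), and uniform rates for kernels such as $ij$ which depend on the larger size.

As in \cite{BLNR}, which builds on \cite{DN}, we work phase by phase and use the transversal vanishing of $x_i$ to control $T_i^N$. Within a phase we rely on pure birth chains and on a smoothed $\ell^1$ norm. Theorem~\ref{th3} rests on a stochastic version of the linearisation of \cite{GM}.

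\section{The deterministic equation}

In this section $i$ is fixed and $K_j:=K(i,j)$.

\subsection{An auxiliary birth chain}

Let $Z$ be the Markov chain on $\{j>i\}$ which jumps from $j$ to $j+i$ at rate $K_j$. Let $P_s(k,j)$ be its minimal transition function, and $\mu_k(s):=\E_kZ_s$.

\begin{lem}\label{birth}
Under \eqref{H}, $Z$ does not explode, and $\E_kZ_S^p\le C(p,S)\,k^p$ for all $k>i$, $p\ge1$ and $S>0$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda_i$ and let $c$ be the infimum in \eqref{H}. Put $k_0=k$ and let $k_{n+1}$ be the first state of the chain which is at least $\Lambda k_n$, so that $k_{n+1}\le(\Lambda+1)k_n$. The passage times from $k_n$ to $k_{n+1}$ are independent. Each has a Laplace transform of the form $\prod_j(1+\theta/K_j)^{-1}$, which is at most $(1+\theta c)^{-1}$. Hence
\[
\P_k\big(Z_S\ge(\Lambda+1)^nk\big)\le e^{\theta S}(1+\theta c)^{-n}.
\]
Choose $\theta$ with $1+\theta c=2(\Lambda+1)^p$.
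\end{proof}

\begin{prop}\label{phase}
Assume \eqref{H} and let $u\in\cP$ have minimal size at least $i$. There is a unique continuous $y:[0,\infty)\to\Xun$ such that $y(s)=u+\int_0^sb^{(i)}(y)$ componentwise and $\sum_jjy_j=1$; uniqueness also holds on bounded intervals. The time $s_*:=\inf\{s:y_i(s)\le0\}$ is finite and $y\ge0$ on $[0,s_*]$. There are $\bar s>s_*$ and $\eta>0$ such that
\begin{equation}\label{trans}
y_i<0\ \text{ on }(s_*,\bar s],\qquad |y_i(s)|\ge\eta\,|s-s_*|\ \text{ on }[0,\bar s].
\end{equation}
If $m_2(u)<\infty$, then $m_2(y)$ is locally bounded.
\end{prop}

\begin{proof}
The components $j<i$ vanish. Given $y_i$, the equations for $j>i$ are triangular, with unique solution
\begin{equation}\label{rep}
y_j(s)=\sum_{k>i}u_kP_s(k,j)+K_i\int_0^sy_i(r)P_{s-r}(2i,j)\,dr .
\end{equation}
Conservation of mass then reads
\begin{equation}\label{volt}
iy_i(s)=1-\sum_{k>i}u_k\mu_k(s)-K_i\int_0^sy_i(r)\mu_{2i}(s-r)\,dr .
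\end{equation}
By Lemma~\ref{birth} and dominated convergence, this is a linear Volterra equation with continuous data. It has a unique continuous solution. For the same reason \eqref{rep} is continuous in $\Xun$ and propagates the second moment. Compensating the jumps of $Z$ gives $\mu_k(s)=k+i\int_0^s\sum_jP_r(k,j)K_j\,dr$. Inserting this in \eqref{volt} yields the remaining equation,
\begin{equation}\label{yi}
y_i(s)=u_i-\int_0^s\Big(2K_iy_i+\sum_{j>i}K_jy_j\Big)dr .
\end{equation}

By \eqref{rep}, $y\ge0$ up to $s_*$. If $s_*=\infty$, then $y_{2i}(1)>0$ and the mass at time $1+s$ is at least $y_{2i}(1)\mu_{2i}(s)$. This tends to infinity, so $s_*<\infty$.

Choose $k>i$ with $y_k(s_*)>0$. For $s<s_*$, \eqref{yi} gives $y_i(s)\ge K_k\int_s^{s_*}y_k$. This proves \eqref{trans} just before $s_*$, and on the rest of $[0,s_*]$ it follows from the positivity of $y_i$. Restarting \eqref{volt} at $s_*$, we get
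\[
iy_i(s_*+h)=-f(h)-K_i\int_0^hy_i(s_*+r)\mu_{2i}(h-r)\,dr,\qquad f(h):=\sum_{j>i}y_j(s_*)(\mu_j(h)-j).
\]
The function $f$ is non-decreasing, and $f(h)\ge y_k(s_*)(1-e^{-K_kh})$. Gronwall's lemma gives $|y_i(s_*+r)|\le Cf(h)$ for $r\le h\le1$. Hence $iy_i(s_*+h)\le-(1-Ch)f(h)$, which completes the proof of \eqref{trans}.
\end{proof}

Applying Proposition~\ref{phase} successively for $i=1,2,\dots$, with $u=x(t_{i-1})$ and $t_i:=t_{i-1}+s_*$, gives existence and uniqueness in Theorem~\ref{th1}(i). Indeed $x(t_i)\ne0$, so some later phase is non-empty and $t_i<t_\infty$. We write $y^i,s_i,\bar s_i,\eta_i$ for the objects $y,s_*,\bar s,\eta$ of the $i$-th phase. Thus $x(t_{i-1}+s)=y^i(s)$ for $s\le s_i$.

\subsection{Proof of Theorem~\ref{th1}(ii)}

For each $m\ge1$ there is $j_m>i$ such that $Z$, started at $j_m$, needs a mean time at most $2^{-m}$ to reach a size at least $4^mj_m$. It has done so by time $s$ with probability at least $1-2^{-m}/s$. Put
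\[
x_0:=\frac{\ee_i}{2i}+\sum_{m\ge1}2^{-m-1}\frac{\ee_{j_m}}{j_m}\in\cP .
\]
A solution would have $t_{i-1}=0<t_i$ and would satisfy \eqref{rep} and \eqref{yi} on $[0,t_i]$. For $0<s\le t_i$ this gives
\[
x_{i,0}\ge\sum_{k>i}x_{k,0}\,\E_k[\text{number of jumps of $Z$ in }[0,s]]\ge\sum_m2^{-m-1}\,\frac{4^m-1}{i}\Big(1-\frac{2^{-m}}s\Big)_+=\infty,
\]
a contradiction.

In the stochastic process, let a particle keep its identity when it absorbs a minimal one. During the $i$-th phase, the sizes of the particles larger than $i$ then follow independent copies of $Z$. Fix $s>0$ and $m\ge3$ with $2^{-m}/s<1/2$. Initially at least $(1-o(1))N2^{-m-1}/j_m$ particles have size $j_m$. With probability tending to one, more than half of their chains reach $4^mj_m$ by time $s$. On $\{T_i^N>s\}$ their total mass would then exceed $N$. Hence $\P(T_i^N>s)\to0$.\qed

\section{Convergence of the stochastic process}

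We now assume \eqref{H} and often omit the superscript $N$. Fix $t<t_\infty$ and $I$ with $t_I>t$. We may take $N>I$, because all errors are bounded by $2$.

\subsection{From phases to real time}

Let $\|\cdot\|$ be one of the norms $\|\cdot\|_1$ and $\|\cdot\|_{1,1}$. Put $\sigma_i:=T_i-T_{i-1}$ and
\[
E^i(s):=\tX(T_{i-1}+s)-y^i(s),\qquad \Delta_i:=\sup_{s\le\sigma_i\wedge\bar s_i}\|E^i(s)\|,\qquad d_i:=\|\tX(T_i)-x(t_i)\| .
\]
Let $\omega$ be a common non-decreasing modulus of continuity for $x$ on $[0,t_I]$ and for the $y^i$ on $[0,\bar s_i]$, $i\le I$. Call the $i$-th phase \emph{good} if $\Delta_i<\eta_i(\bar s_i-s_i)$.

\begin{lem}\label{glue}
Assume that the phases $1,\dots,n$ are good, with $n\le I$, and put $\zeta_n:=\sum_{i\le n}\Delta_i/\eta_i$. For $i\le n$ we have $\sigma_i<\bar s_i$, $|T_i-t_i|\le\zeta_n$ and $d_i\le\Delta_i+\omega(\Delta_i/\eta_i)$. Moreover,
\[
\sup_{s\le T_n\wedge t_I}\|\tX(s)-x(s)\|\le\max_{i\le n}\Delta_i+2\omega(\zeta_n).
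\]
\end{lem}

\begin{proof}
If $\sigma_i\ge\bar s_i$, then \eqref{trans} and $\tX_i\ge0$ give $\Delta_i\ge\eta_i(\bar s_i-s_i)$. So $\sigma_i<\bar s_i$. Since $\tX_i(T_i)=0$, \eqref{trans} gives $|\sigma_i-s_i|\le\Delta_i/\eta_i$, and the bounds on $T_i$ and $d_i$ follow. For $s=T_{i-1}+r$ with $r\le\sigma_i$, compare in turn $\tX(s)$, $y^i(r)$, $y^i(r\wedge s_i)=x(t_{i-1}+r\wedge s_i)$ and $x(s)$. Both time differences are at most $\zeta_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}(i)]
Take $\|\cdot\|=\|\cdot\|_{1,1}$. Scheff\'e's lemma gives $d_0\to0$. We show that $d_{i-1}\to0$ implies $\Delta_i\to0$, both in probability. By the strong Markov property we may suppose that $\xi^N:=\tX(T_{i-1})$ is deterministic and converges to $x(t_{i-1})$ in $\Xun$. Write $E=E^i$, $K_j=K(i,j)$ and $S=\bar s_i$. All suprema below are over $s\le\sigma_i\wedge S$.

Fix $n>2i$ and put $\Upsilon_n:=\sup_s\sum_{j>n}j|E_j(s)|$. Particles larger than $i$ follow copies of $Z$, and pairs of minimal particles merge at rate at most $K_iN$. Therefore
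\[
\E\sup_s\sum_{j>n}j\tX_j(T_{i-1}+s)\le\sum_{k>i}\xi_k^N\,\E_k[Z_S;Z_S>n]+K_iS\,\E_{2i}[Z_S;Z_S>n].
\]
The set $y^i([0,S])$ is compact in $\Xun$. With Lemma~\ref{birth} and dominated convergence, this shows that $\lim_n\limsup_N\E\Upsilon_n=0$.

For $i<j\le n$,
\[
E_j(s)=E_j(0)+\int_0^s(K_{j-i}E_{j-i}-K_jE_j)\,dr+W_j(s),
\]
where the first term of the integrand is absent for $j<2i$, and $W_j$ is a martingale plus an $O(1/N)$ term. By Doob's inequality, $W:=\max_{i<j\le n}\sup_s|W_j(s)|$ has mean at most $C_nN^{-1/2}$. Solving this finite system as in \eqref{rep} and using Lemma~\ref{birth}, we get
\[
\sum_{i<j\le n}j|E_j(s)|\le C\|E(0)\|+C\int_0^s|E_i|\,dr+C_nW,
\]
with $C$ independent of $n$. As $\sum_jjE_j=0$, we have $\|E\|\le2\sum_{j>i}j|E_j|$. Gronwall's lemma gives $\Delta_i\le C(\|E(0)\|+C_nW+\Upsilon_n)$. Letting $N\to\infty$ and then $n\to\infty$ shows that $\Delta_i\to0$.

Lemma~\ref{glue} and induction on $i$ now give the first two convergences. For the third, note that $\|\tX\|_1$ and $\|x\|_1$ are non-increasing in time and that $\|x(t_i)\|_1\le1/i$. Hence $\cE^N(\infty)\le\cE^N(t_i)+2/i$ for every $i$.
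\end{proof}

\subsection{Upper bounds}

The next lemma uses a standard smoothing of the absolute value to reduce an $\ell^1$ estimate to one real martingale.

\begin{lem}\label{smooth}
Let $\|y\|=\sum_kw_k|y_k|$ with $w_k>0$. Let $Y$ be an adapted process in this space which is absolutely continuous between its jumps. Suppose that it jumps by $\xi^j_s$ at rate $\lambda^j_s$, where $j$ ranges over a finite set and $\xi^j,\lambda^j$ are predictable and locally bounded. Let $D$ be its drift, that is, its derivative between jumps plus $\sum_j\lambda^j\xi^j$. Take $\epsilon_k>0$ with $\sum_kw_k\epsilon_k<\infty$, and put
\[
\theta_k:=\frac{Y_k}{\sqrt{Y_k^2+\epsilon_k^2}},\qquad \Gamma:=\sum_j\lambda^j\sum_kw_k\min\Big\{2|\xi_k^j|,\frac{|\xi^j_k|^2}{\epsilon_k}\Big\}.
\]
Then
\[
\|Y_s\|\le\|Y_0\|+\sum_kw_k\epsilon_k+\int_0^s\Big(\sum_kw_k\theta_kD_k+\Gamma\Big)dr+\cM_s ,
\]
where $\cM$ is a compensated sum of real jumps which occur at the rates $\lambda^j$ and have size at most $\|\xi^j\|$.
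\end{lem}

\begin{proof}
Let $F(y):=\sum_kw_k\sqrt{y_k^2+\epsilon_k^2}$. This function is $1$-Lipschitz and satisfies $\|y\|\le F(y)\le\|y\|+\sum_kw_k\epsilon_k$. Let $\cM$ be the compensated sum of the jumps of $F(Y)$. The first two derivatives of $u\mapsto\sqrt{u^2+\epsilon^2}$ are bounded by $1$ and $1/\epsilon$. By Taylor's formula, the drift of $F(Y)$ is at most $\sum_kw_k\theta_kD_k+\Gamma$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th2}]
Let $\beta=0$ in case (i) and $\beta=1$ in case (ii). Take $w_j=j^\beta$, and let $\|\cdot\|$ be the corresponding norm. We have $K(i,j)\le Cj^\beta$ and $\|b^{(i)}(y)\|\le Cm_{2\beta}(y)$ for $i\le I$. By Proposition~\ref{phase} we can take $\omega(s)=Cs$.

\smallskip\noindent\textbf{Step 1: one phase.} Apply Lemma~\ref{smooth} to $E=E^i$ on $[0,\sigma_i\wedge\bar s_i]$, and call the martingale $\cM^i$. Here $D=b^{(i)}(E)+K_i(2\ee_i-\ee_{2i})/N$. Since $|\theta_j|\le1$ and $\theta_jE_j\ge|E_j|-\epsilon_j$,
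\begin{align*}
\sum_kw_k\theta_kD_k&\le\sum_{j\ge i}K_j\big((w_{i+j}+w_i-w_j)|E_j|+w_j\epsilon_j\big)+\frac CN\\
&\le C\|E\|+C\sum_jj^{2\beta}\epsilon_j+\frac CN .
\end{align*}
A merger with a partner of size $j$ changes only the components $i$, $j$ and $i+j$, each by at most $2/N$. Thus
\[
\Gamma\le C\sum_{j\ge i}j^{2\beta}\tX_j\,(\chi_i+\chi_j+\chi_{i+j}),\qquad\chi_k:=\min\{1,1/(N\epsilon_k)\}.
\]

In case (ii), choose $\epsilon_j:=N^{-1/2}j^{-4}$. Then $\sum_jj^2\epsilon_j\le CN^{-1/2}$ and $\Gamma\le CN^{-1/2}m_6(\tX)$.

In case (i), choose $\epsilon_j:=\psi_N(v_j)$, where
\[
v_j:=2^{-j}+\sup_{s\le\bar s_i}\big(|y^i_j(s)|+|y^i_{j-i}(s)|\big)
\]
and components with nonpositive index are zero. Then $\chi_k=\epsilon_k/v_k$ and $\tX_j\le\min\{v_j,v_{i+j}\}+|E_j|$. It follows that $\sum_j\epsilon_j=r_N(v)$ and $\Gamma\le C(r_N(v)+\|E\|)$.

We claim that $r_N(v)\le Cr_N(x_0)$. By \eqref{rep} and the boundedness of the rates,
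\[
\sup_{s\le\bar s_i}|y_j^i(s)|\le\sum_{n\ge0}\frac{C^n}{n!}\,u'_{j-ni},\qquad u':=x(t_{i-1})+C(\ee_i+\ee_{2i}).
\]
The function $\psi_N$ is non-decreasing and subadditive, and $\psi_N(au)\le\max\{a,\sqrt a\}\psi_N(u)$. Hence $r_N(v)\le C(r_N(x(t_{i-1}))+N^{-1/2})$. Since $x(t_i)\le v$ and $r_N(x_0)\ge cN^{-1/2}$, the claim follows by induction on $i$.

Gronwall's lemma now gives
\[
\Delta_i\le C\big(d_{i-1}+\nu_i+\sup|\cM^i|\big),
\]
where $\nu_i=r_N(x_0)$ in case (i), and $\nu_i=N^{-1/2}m_6(\tX(T_{i-1}+\sigma_i\wedge\bar s_i))$ in case (ii). We have used that $m_6(\tX)$ is non-decreasing in time.

\smallskip\noindent\textbf{Step 2: all phases.} Let $n$ be the first phase which is not good, or $n=I$ if the first $I$ phases are good. Lemma~\ref{glue} gives $d_i\le C\Delta_i$ for $i<n$. Therefore
\begin{equation}\label{path}
\sup_{s\le t}\|\tX(s)-x(s)\|\le C\sum_{i\le n}\Delta_i\le C\Big(d_0+\sum_{i\le n}\big(\nu_i+\sup|\cM^i|\big)\Big).
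\end{equation}
The first inequality comes from Lemma~\ref{glue} if all $I$ phases are good and $\zeta_I<t_I-t$. Otherwise $\sum_{i\le n}\Delta_i\ge c$, while the left-hand side is at most $2$. Only times before $T^*:=T_I\wedge\sum_{i\le I}\bar s_i$ enter \eqref{path}, so we may stop all processes at $T^*$.

In case (ii), the drift of $m_6(\tX)$ is at most $Cm_6(\tX)$ before $T_I$. Hence $\E\,m_6(\tX(T^*))\le Cm_6(\tX_0)$. The bracket of $\cM^i$ is at most $Cm_3(\tX(T^*))/N$, and we conclude by Doob's inequality.

In case (i), the jumps and the bracket of $\cM^i$ are at most $C/N$, and Doob's inequality gives the bound on the mean. A martingale with jumps bounded by $a$ and bracket bounded by $v$ satisfies $\P(\sup|\cM|\ge\lambda)\le2\exp(-\lambda^2/(2v+2a\lambda))$; see \cite{vdG}. This gives the tail bound, as only $\lambda\le2$ matters.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th2}]
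Write $\cE=\cE^N(t)$ and fix $s_0\in(0,t\wedge t_1)$. Let $J=\{3,4,\dots\}$ in case (i) and $J=\{3\}$ in case (iii). In both cases $K(1,\cdot)$ is bounded on $J':=J\cup\{2\}$. Note that $\mathbf 1_{\{T_1\le s_0\}}\le\cE/x_1(s_0)$.

For $j\ge2$, let $\Pi_j$ count the mergers of a particle of size $1$ with one of size $j$ up to time $s_0$. Use independent unit Poisson processes on $(0,\infty)^2$, one for each $j$, to realise $\Pi_j$ as the number of points below the graph of
\[
s\mapsto K(1,j)X_j(s-)\mathbf 1_{\{s\le T_1\wedge s_0\}}.
\]
Let $\Pi_j^0$ be the number of points below the graph of $NK(1,j)x_j(s)\mathbf 1_{\{s\le s_0\}}$. The $\Pi_j^0$ are independent Poisson variables, with means $N\pi_j$ where $\pi_j:=K(1,j)\int_0^{s_0}x_j$. Moreover,
\[
\sum_{j\in J'}\E|\Pi_j-\Pi_j^0|\le CN\big(\E\,\cE+\P(T_1\le s_0)\big)\le CN\,\E\,\cE .
\]
For $j\ge3$ we have $X_j(s_0\wedge T_1)-X_j(0)=\Pi_{j-1}-\Pi_j$ and $x_j(s_0)-x_j(0)=\pi_{j-1}-\pi_j$. Subtracting, and using independence and Jensen's inequality, we obtain
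\[
CN\,\E\,\cE\ge\sum_{j\in J}\E\big|(\Pi_{j-1}^0-N\pi_{j-1})-(\Pi^0_j-N\pi_j)\big|\ge\sum_{j\in J}\E|\Pi_j^0-N\pi_j| .
\]
A centred Poisson variable $Y$ of variance $u$ satisfies $\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}=u/\sqrt{1+3u}$. Therefore $\E\,\cE\ge c\sum_{j\in J}\psi_N(\pi_j)$.

As $\pi_3>0$, this proves (iii). In case (i), $\pi_j\ge x_{j,0}(1-e^{-K(1,j)s_0})\ge cx_{j,0}$ for $j\ge3$. Together with (iii), this gives $\E\,\cE\ge cr_N(x_0)$. Finally, $\cE\ge\|\tX_0-x_0\|_1$.
\end{proof}

\section{Estimates on the whole time axis}

A kernel $\phi(i\wedge j)$ differs from the constant kernel only by a change of time. Throughout this section $x_{1,0}>0$, and $X$, $x$, $T_k$, $t_k$ refer to $K\equiv1$. We denote by $\ell_t$ the minimal size of $X(t)$.

\subsection{Generating functions}

Let $\cA$ be the Banach algebra of power series $f=\sum_{k\ge0}f_kz^k$ with $\|f\|:=\sum_k|f_k|<\infty$. We also write $[z^k]f$ for $f_k$. The seminorms $\|f\|_{(L)}:=\sum_{k\le L}|f_k|$ are submultiplicative. For $y\in\Xun$ and a finitely supported sequence $\alpha$, put
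\[
F_j:=\frac{1-z^j}{1-z},\qquad g_y:=\sum_jy_jF_j,\qquad G_y:=(1-z)g_y,\qquad H[\alpha]:=\exp\Big(\sum_j\alpha_j(1-z^j)\Big).
\]
Then $\|g_y\|\le\|y\|_{1,1}$ and $\|y\|_1\le\|G_y\|\le2\|y\|_1$. For $y\in\cP$ we have $G_y=\|y\|_1-\sum_jy_jz^j$. Consequently,
\begin{equation}\label{pos}
[z^j](-\ln G_y)\ge0\ \text{ for } j\ge1,\ \text{ with equality if $j$ is below the minimal size of $y$.}
\end{equation}

We first recall, in discrete form, the linearisation of \cite{GM}; see also \cite[Section 2]{MNP}. Let $a_j(t)$ be the length of $[0,t]\cap[t_{j-1},t_j]$. Since $F_{i+j}-F_i-F_j=-(1-z^i)F_j$, equation \eqref{eq} gives $\partial_tg_x=-(1-z^i)g_x$ in the $i$-th phase. Hence
\begin{equation}\label{GM}
g_{x(t)}H[a(t)]=g_{x_0},\qquad \|x(t)\|_1=\|x_0\|_1e^{-t}.
\end{equation}
Taking logarithms at $t=t_j$ and using \eqref{pos}, we find
\[
A_j:=t_j-t_{j-1}=[z^j](-\ln G_{x_0})=\frac1j-[z^j]\ln g_{x_0}.
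\]
The function $g_{x_0}$ has no zero in the closed unit disc, because $g_{x_0}(1)=1$ and $\mathrm{Re}\,G_{x_0}(z)\ge x_{1,0}(1-\mathrm{Re}\,z)$. By the Wiener--L\'evy theorem \cite{Ka}, such an element of $\cA$ has an inverse and a logarithm in $\cA$. Therefore
\begin{equation}\label{WL}
1/g_{x_0}\in\cA,\qquad B:=\sum_j\Big|A_j-\frac1j\Big|<\infty,\qquad |t_k-\ln k|\le C .
\end{equation}

\begin{rem}
For $K(i,j)=\phi(i\wedge j)$, the $j$-th phase therefore has length $A_j/\phi(j)$. If $\phi$ is non-decreasing, the minimal size of the solution blows up in finite time if and only if $\sum_j1/(j\phi(j))<\infty$. This is the deterministic counterpart of the criterion proved in \cite{BLNR} for the stochastic process.
\end{rem}

The following bound limits the amplification of the noise.

\begin{lem}\label{amp}
Let $\alpha$ be supported in $\{1,\dots,\ell\}$, with $\sum_{j\le\ell}|\alpha_j-1/j|\le B'$. Then $h:=F_\ell H[\alpha]$ satisfies $\sum_k(1+k/\ell)|h_k|\le C(B')\,\ell$.
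\end{lem}

\begin{proof}
This weighted norm is submultiplicative, and $1-z^j$ has norm at most $3$ for $j\le\ell$. At the cost of a factor $e^{3B'}$ we may assume that $\alpha_j=1/j$ for $j\le\ell$. Put $\Phi:=\exp(-\sum_{j\le\ell}z^j/j)$, so that $\Phi'=-F_\ell\Phi$. Then $h=-\exp(\sum_{j\le\ell}1/j)\,\Phi'$, and the prefactor is at most $e\ell$. It remains to bound $\sum_kk(1+k/\ell)|\Phi_k|$ uniformly in $\ell$.

We have
\[
\Phi=1-z+\frac{z^{\ell+1}}{\ell+1}+O(z^{\ell+2}),\qquad k\Phi_k=-(\Phi_{k-1}+\dots+\Phi_{k-\ell}).
\]
Let $\Sigma_k:=\sum_{m=2}^k|\Phi_m|$. For $k\ge\ell+2$ the recursion gives $|\Phi_k|\le\Sigma_{k-1}/k$, and hence $\Sigma_k/(k+1)\le\Sigma_{k-1}/k$. Thus $|\Phi_k|\le\Sigma_{\ell+1}/(\ell+2)\le\ell^{-2}$. For $k\ge2\ell+2$ the recursion also gives $|\Phi_k|\le\frac12\max_{k-\ell\le m<k}|\Phi_m|$. By induction, $|\Phi_k|\le8\ell^{-2}2^{-k/\ell}$ for all $k\ge\ell+2$, and the bound follows.
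\end{proof}

\subsection{The constant kernel}

\begin{prop}\label{const}
There are $c_0>0$ and a random variable $W>0$, with $\E W\le C\e_N$, such that the following holds for $1\le\ell\le c_0/W$. With $S_k:=T_k-t_k$,
\[
\sup_{t\le T_\ell}\|\tX(t)-x(t)\|_1\le CW,\qquad |S_\ell|\le C\ell W\le1,\qquad\sum_{k\le\ell}\frac{|S_k|}{k^2}\le W .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: linearisation.} Let $\alpha_j(t)$ be the length of $[0,t]\cap[T_{j-1},T_j]$. Put
\[
H_t:=H[\alpha(t)],\qquad h_t:=F_{\ell_t}H_t,\qquad R_t:=g_{\tX(t)}H_t-g_{\tX_0},\qquad Q_t:=\frac{g_{\tX_0}-g_{x_0}+R_t}{g_{x_0}} .
\]
A merger with a partner of size $j$ changes $R$ by $-h_{t-}(1-z^j)/N$, and occurs at rate $X_j-\mathbf 1_{\{j=\ell_t\}}$. Between jumps, $\partial_tR_t=(1-z^{\ell_t})g_{\tX(t)}H_t$. The two contributions almost cancel, and the drift of $R$ is $h_t(1-z^{\ell_t})/N$.

For $L<N$, let $\tau_L:=T_L\wedge\inf\{t:\|Q_t\|_{(L)}\ge1/2\}$. While $\|Q_t\|_{(L)}<1/2$, the series $q(t):=\ln(1+Q_t)$ is defined modulo $z^{L+1}$ and satisfies
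\begin{equation}\label{log}
\|q(t)\|_{(L)}\le2\|Q_t\|_{(L)},\qquad\|q(t)-Q_t\|_{(L)}\le\|Q_t\|_{(L)}^2 .
\end{equation}
Take logarithms in $G_{\tX(t)}H_t=G_{x_0}(1+Q_t)$ and use \eqref{pos}. For such $t$ and $1\le j\le L$ we obtain
\begin{equation}\label{key}
0\le\alpha_j(t)\le A_j-q_j(t),\qquad\text{with equality on the right if }t\ge T_j .
\end{equation}
In particular, $\sum_{j\le\ell_t}|\alpha_j(t)-1/j|\le B+2$ for $t<\tau_L$. This estimate and Lemma~\ref{amp} give, for $r>0$,
\begin{equation}\label{apriori}
\sum_k\Big(1+\frac k{\ell_t}\Big)\big|[z^k]h_t\big|\le C\ell_t\quad(t<\tau_L),\qquad\int_0^{\tau_L}\ell_t^{\,r}\,dt\le C_rL^r .
\end{equation}

\smallskip\noindent\textbf{Step 2: the noise.} We may assume that $p\le3/2$. Apply Lemma~\ref{smooth} to $R$ on $[0,\tau_L]$, with $w_k=1$ and $\epsilon_k=N^{-1/2}(1+k/L)^{-p}$. Then $\sum_k\epsilon_k\le CL/\sqrt N$. By \eqref{apriori}, the jump $\xi^j=-h_t(1-z^j)/N$ satisfies
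\[
\sum_k(1+k/L)^p|\xi_k^j|^2\le\Big(\sum_k(1+k/L)^{p/2}|\xi^j_k|\Big)^2\le C\,\frac{\ell_t^2}{N^2}\,(1+j/L)^p .
\]
Since $\|\tX(t)\|_1\le1/\ell_t$, it follows that $\Gamma\le CN^{-1/2}(\ell_t+\ell_t^2L^{-p}m_p(\tX(t)))$. The drift of $R$ has norm at most $C\ell_t/N$. Its jumps have norm at most $C\ell_t/N$ and total rate at most $N/\ell_t$. Integrating with \eqref{apriori}, we get
\begin{equation}\label{R}
\frac1L\sup_{t\le\tau_L}\|R_t\|\le\frac C{\sqrt N}\Big(1+L^{1-p}m_p(\tX(\tau_L))\Big)+\frac{\sup|\cM^L|}L,\qquad\E\sup|\cM^L|^2\le\frac{CL}N .
\end{equation}

A merger with a partner of size $j\ge\ell_t$ increases $m_p(\tX)$ by at most $C\ell_tj^{p-1}/N$. Now $\sum_jj^s\tX_j\le\ell_t^{s-1}$ for $s\le1$. So the drift of $m_p(\tX)$ is at most $C\ell_t^{p-1}$, and the bracket of its martingale part grows at rate at most $C\ell_t^{2p-1}/N$. By \eqref{apriori},
\[
L^{1-p}m_p(\tX(\tau_L))\le m_p(\tX_0)+C+|\mathcal N_L|,\qquad\E\,\mathcal N_L^2\le CL/N .
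\]
Define
\[
V:=\frac1{\sqrt N}+\|\tX_0-x_0\|_1+\max_{L=2^n<N}\ \frac1L\sup_{t\le\tau_L}\|R_t\| .
\]
The sums of $\sqrt{L/N}$ and of $L^{-1/2}$ over dyadic $L<N$ are bounded. Hence $\E V\le\|\tX_0-x_0\|_1+Cm_p(\tX_0)/\sqrt N$.

We can instead take $p=1+1/\ln N\in(1,2)$ and $\epsilon_k=(N\ln N)^{-1/2}(1+k/L)^{-p}$. Then $m_p(\tX)\le N^{p-1}=e$ and $\sum_k\epsilon_k\le CL\sqrt{\ln N/N}$. The same computation gives \eqref{R} with its first term replaced by $C\sqrt{\ln N/N}$. Altogether, $\E V\le C\e_N$.

\smallskip\noindent\textbf{Step 3: removing the stopping times.} Put
\[
\Xi_k:=\|g_{\tX_0}-g_{x_0}\|_{(k)}\le\sum_j\min\{j,k+1\}\,|\tX_{j,0}-x_{j,0}| .
\]
Let $\ell\le c_0/V$, and let $L\in[\ell,2\ell)$ be dyadic. If $c_0$ is small, then $L<N$ and, by \eqref{WL}, $\|Q_t\|_{(L)}\le CLV<1/2$ on $[0,\tau_L]$. By right-continuity, $\tau_L=T_L$. Hence $\tau_\ell=T_\ell$ and, decreasing $c_0$ if necessary,
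\begin{equation}\label{small}
\|R_t\|+\|Q_t\|_{(\ell)}+\|q(t)\|_{(\ell)}\le C\ell V\le1,\qquad t\le T_\ell .
\end{equation}

Let $t\in[T_{\ell-1},T_\ell]$, and choose $t'\in[t_{\ell-1},t_\ell]$ with $a_\ell(t')=\alpha_\ell(t)\wedge A_\ell$. By \eqref{key}, $\|\alpha(t)-a(t')\|_1\le\|q(t)\|_{(\ell)}$. Summing the components gives $|t-t'|\le\|q(t)\|_{(\ell)}$. As $\|a(t)-a(t')\|_1=|t-t'|$, we conclude that $\|\alpha(t)-a(t)\|_1\le C\ell V$. Also $\|x(t)\|_1\le C/\ell$, by \eqref{GM} and \eqref{WL}. Now \eqref{GM} gives
\[
G_{\tX(t)}-G_{x(t)}=\frac{G_{\tX_0}-G_{x_0}}{H_t}+G_{x(t)}\Big\{\Big(1+\frac{R_t}{g_{x_0}}\Big)H[a(t)-\alpha(t)]-1\Big\}.
\]
Here $1/H_t$ is a probability generating function, so it has norm one. The expression in braces has norm at most $C\ell V$. Therefore $\|\tX(t)-x(t)\|_1\le CV$.

\smallskip\noindent\textbf{Step 4: the times $T_\ell$.} For $\ell\le c_0/V$, \eqref{key} gives $S_\ell=-\sum_{j=1}^\ell q_j(T_\ell)$. So $|S_\ell|\le C\ell V$ by \eqref{small}. By \eqref{log} we also have the finer bound
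\[
|S_\ell|\le C\Xi_\ell+C\ell^2V^2+|Y_\ell|,\qquad Y_\ell:=\sum_{j=1}^\ell[z^j]\frac{R_{\tau_\ell}}{g_{x_0}} .
\]
The variable $Y_\ell$ is defined for all $\ell<N$. It is the image of $R_{\tau_\ell}$ under a deterministic linear form of norm at most $C$. The bounds on the drift and the jumps of $R$ give $\E|Y_\ell|\le C\sqrt{\ell/N}$. Put $W:=V+\sum_{k\le c_0/V}|S_k|/k^2$. Then
\[
W\le CV+C\sum_k\frac{\Xi_k}{k^2}+\sum_{k<N}\frac{|Y_k|}{k^2},\qquad \sum_k\frac{\Xi_k}{k^2}\le C\sum_j(1+\ln j)\,|\tX_{j,0}-x_{j,0}| .
\]
Hence $\E W\le C\e_N$. Since $W\ge V$, the proposition follows, with a smaller $c_0$ if necessary.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

A superscript $\phi$ refers to the kernel $\phi(i\wedge j)$. We have $X^\phi(\Theta(u))=X(u)$ and $x^\phi(\vartheta(u))=x(u)$, where
\[
\Theta(u):=\sum_j\frac{\alpha_j(u)}{\phi(j)},\qquad\vartheta(u):=\sum_j\frac{a_j(u)}{\phi(j)} .
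\]

\begin{proof}[Proof of (i)]
Put $\pi_k:=1/\phi(k)-1/\phi(k+1)$. The assumptions on $\phi$ give $0\le\pi_k\le\gamma/(k\phi(k))$. Summation by parts yields
\[
\Theta(u)-\vartheta(u)=\sum_k\pi_k\,(T_k\wedge u-t_k\wedge u).
\]
Let $L:=\lfloor c_1W^{-1/\gamma}\rfloor$, where $c_1\le\min\{c_0,1\}$ is small. We prove that $\cE^N(\infty)\le CW^{1/\gamma}$; Jensen's inequality then gives (i). If $L=0$ this is trivial. Otherwise $W\le1$ and $L\le c_0/W$.

Let $\ell\le L$ and $u\in[T_{\ell-1},T_\ell]$. For $k\ge\ell$ we have $|T_k\wedge u-t_k\wedge u|\le|S_\ell|$, and $\sum_{k\ge\ell}\pi_k\le1/\phi(\ell)$. By Proposition~\ref{const},
\[
\phi(\ell)\,|\Theta(u)-\vartheta(u)|\le|S_\ell|+\gamma\,\ell^\gamma\sum_{k<\ell}\frac{|S_k|}{k^{1+\gamma}}\le C\ell^\gamma W .
\]
By \eqref{WL} and Proposition~\ref{const}, $|u-\ln\ell|\le C$. So $u+1\le t_{\Lambda\ell}$ for some fixed integer $\Lambda$, and $\vartheta'\ge\Lambda^{-\gamma}/\phi(\ell)$ on $[0,u+1]$. If $c_1$ is small, it follows that $\Theta(u)=\vartheta(u')$ for some $u'$ with $|u'-u|\le C\ell^\gamma W\le1$. Between $u$ and $u'$ we have $\|dx/du\|_1\le3\|x\|_1\le C/\ell$. Hence
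\[
\|\tX^\phi(\Theta(u))-x^\phi(\Theta(u))\|_1=\|\tX(u)-x(u')\|_1\le CW+C\ell^{\gamma-1}W\le CW^{1/\gamma}.
\]
This covers the times up to $\Theta(T_L)$. At that time $\|\tX^\phi\|_1\le1/(L+1)\le CW^{1/\gamma}$, and so $\|x^\phi\|_1\le CW^{1/\gamma}$ as well. Both norms are non-increasing, which covers all later times.
\end{proof}

For the lower bounds, take $\epsilon\ge1/N$ and $2\epsilon\le b<\|\tX_0\|_1$, and let $\theta$ be the first time at which $\|\tX^\phi\|_1\le b$. The norm $\|\tX^\phi\|_1$ decreases by steps of $1/N$, so
\begin{equation}\label{loc}
\cE^N(\infty)\le\epsilon\quad\Longrightarrow\quad b-2\epsilon<\|x^\phi(\theta)\|_1\le b+\epsilon .
\end{equation}
The law of the jump chain does not depend on $\phi$. Given the jump chain, $\theta$ is a sum of independent exponential variables, and those belonging to the $j$-th phase have rate at most $N\phi(j)$.

\begin{proof}[Proof of (ii)]
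We may assume that $\tX_{1,0}\ge x_{1,0}/2$, since otherwise $\cE^N(\infty)\ge x_{1,0}/2$. Take $\epsilon=c_2N^{-1/(2\gamma)}$ and $b=2\epsilon$. By \eqref{GM} and \eqref{WL}, $\|x^\phi(t^\phi_L)\|_1\ge c/L$ and $t^\phi_\infty-t^\phi_L\le CL^{-\gamma}$. So \eqref{loc} shows that, on $\{\cE^N(\infty)\le\epsilon\}$, the time $\theta$ lies in $[t^\phi_\infty-C\epsilon^\gamma,t^\phi_\infty]$.

For large $N$, the first $k:=\lfloor Nx_{1,0}/4\rfloor$ mergers take place in the first phase and before $\theta$. By Fourier inversion, the density of $\theta$ is at most
\[
\frac1{2\pi}\int_{\mathbb R}(1+s^2/N^2)^{-k/2}\,ds\le C\sqrt N .
\]
Thus $\P(\cE^N(\infty)\le\epsilon)\le Cc_2^\gamma$, which is at most $1/2$ if $c_2$ is small.
\end{proof}

\begin{proof}[Proof of (iii)]
Here $A_j=1/j$. Let $\phi=1$ except at the points $4^k$, $k\ge1$. Fix $k$ and put
\[
L:=4^k,\qquad 4\epsilon:=e^{-t_L}-e^{-t_{2L}},\qquad b:=e^{-t_L}-2\epsilon .
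\]
These numbers do not depend on $\phi$. By \eqref{loc}, on $\{\cE^N(\infty)\le\epsilon\}$ the time $\theta$ lies in $[t_L^\phi,t^\phi_{2L}]$, an interval of length at most $1$.

By Theorem~\ref{th1} for $K\equiv1$, with probability tending to one the jump chain visits a state of minimal size $L$ before $\theta$. Choose $N_k>N_{k-1}$ so large that this probability is at least $3/4$, that $N_k\epsilon\ge1$, and that $\delta_{N_k}\le\epsilon/k$. Then set $\phi(L):=1/(4N_k)$. When such a visit occurs, one of the exponential variables making up $\theta$ has rate at most $1/4$. The conditional density of $\theta$ is then at most $1/4$. Hence $\P(\cE^{N_k}(\infty)\le\epsilon)\le1/2$, and $\E\,\cE^{N_k}(\infty)\ge k\delta_{N_k}/2$.
\end{proof}

\end{document}
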